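\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}  }}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Complete partite subgraphs of $r$-graphs\\ with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq3$, and let $G$ be an $r$-uniform graph of order $n$ with no induced
copy of a fixed $r$-uniform graph $F$. We prove the following.

Either $G$ or its complement contains a complete $r$-partite graph with parts
of size $(\ln n)^{1/(r-1-\delta)}$, where $\delta=\delta(F)>0$ and $n$ is
large. This settles a conjecture of Conlon, Fox and Sudakov. The same $\delta$
works for any fixed number of parts.

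Also, $G$ has an almost complete or almost empty induced subgraph of order
$\Omega\big((\ln n)^{1/(r-2)}\big)$, and this exponent is best possible.

The second statement is part of a classification of all hereditary properties
of $r$-uniform graphs. The guaranteed size of an almost complete or almost
empty induced subgraph has one of exactly $r$ orders of magnitude:
\[
n,\quad\ln n,\quad(\ln n)^{1/2},\quad\ldots,\quad(\ln n)^{1/(r-1)}.
\]
\end{abstract}

We fix $r\geq3$, and all graphs are $r$-uniform unless stated otherwise. A
graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. For
$h\geq r$, the graph $K_h(s_1,\ldots,s_h)$ has $h$ disjoint parts of sizes
$s_1,\ldots,s_h$, and its edges are the $r$-sets with at most one vertex in
each part.

By a theorem of Erd\H{o}s \cite{Erd64}, refined by Nikiforov \cite{Nik09},
every graph of order $n$ or its complement contains a $K_r(s,\ldots,s)$ with
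$s=\Omega\big((\ln n)^{1/(r-1)}\big)$. Mubayi \cite{Mub26} recently extended
this to any fixed number of parts. Random graphs show that the exponent is
sharp, but they contain every small graph as an induced subgraph. Does
forbidding a single induced subgraph raise the exponent?

For $2$-graphs the parts then have polynomial size \cite{EHP00}. For $r\geq3$,
R\"{o}dl and Schacht \cite{RoSc12} gained a factor tending slowly to infinity.
Conlon, Fox and Sudakov \cite{CFS12} raised the exponent for $r=3$ and
conjectured that it can be raised for every $r$. We prove their conjecture in
a stronger form.

\begin{theorem}
\label{th1}Let $F$ be a graph of order $k\geq r$, and put
$\delta=1/\big(\binom{k}{r}+2\big)$. Let $h\geq r$ and $\varepsilon>0$, and let
$n$ be sufficiently large. If $G$ is an $F$-free graph of order $n$, then $G$
or its complement contains a $K_h(s,\ldots,s,t)$ with
\[
s=\left\lceil(\ln n)^{1/(r-1-\delta)}\right\rceil\qquad\text{and}\qquad
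t>n^{1-\varepsilon}.
\]
\end{theorem}

If a small proportion of exceptions is allowed, we can find the exact
exponent. Call a vertex set $S$ \emph{$\eta$-homogeneous} if it spans at most
$\eta\binom{|S|}{r}$ or at least $(1-\eta)\binom{|S|}{r}$ edges. R\"{o}dl
\cite{Rod86} found $\eta$-homogeneous sets of size $\Omega(n)$ in $F$-free
$2$-graphs. Amir, Shapira and Tyomkyn \cite{AST} obtained the sharp bound
$\Omega(\ln n)$ for $r=3$. Here is the sharp bound for every $r$.

\begin{theorem}
\label{th2}For every graph $F$ of order at least $r$ and every $\eta>0$ there
is $c>0$ such that each $F$-free graph of order $n$ has an $\eta$-homogeneous
set of size at least $c(\ln n)^{1/(r-2)}$.
\end{theorem}

In fact, we determine the order of magnitude for each hereditary property
separately. A \emph{hereditary property} $\cP$ is a class of graphs that is
closed under isomorphism and induced subgraphs and has members of every order.
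Let $f_{\cP}(n,\eta)$ be the largest $u$ such that every graph of order $n$ in
$\cP$ has an $\eta$-homogeneous set of size at least $u$.

The answer depends on how much independence a random member of $\cP$ can have.
An \emph{$\ell$-packing} is a family of $r$-sets any two of which share at most
$\ell$ vertices. An \emph{$(\ell,\beta,k)$-model} in $\cP$ is a random graph on
$[k]=\{1,\ldots,k\}$ such that:

\begin{itemize}
\item[-] it always belongs to $\cP$;
\item[-] every $r$-set is an edge with probability between $\beta$ and
$1-\beta$;
\item[-] the members of any $\ell$-packing are edges mutually independently.
\end{itemize}

We call $\cP$ \emph{$\ell$-rich} if, for some $\beta>0$, it has an
$(\ell,\beta,k)$-model for every $k\geq r$. The \emph{level} of $\cP$ is the
least $\ell\in[r-1]$ for which $\cP$ is not $\ell$-rich. If there is no such
$\ell$, the level is $r$.

\begin{theorem}
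\label{th3}Let $\cP$ be a hereditary property of level $\ell$. For every
sufficiently small fixed $\eta>0$,
\[
f_{\cP}(n,\eta)=
\begin{cases}
\Theta(n) & \text{if }\ell=1,\\
\Theta\big((\ln n)^{1/(\ell-1)}\big) & \text{if }2\leq\ell\leq r.
\end{cases}
\]
Each of the levels $1,\ldots,r$ occurs, and the class of all graphs is the
only property of level $r$.
\end{theorem}

Our lower bounds rest on a counting inequality, which we state separately. Let
$V$ be a set of size $n$. Choose $h$ \emph{lists} $(x_{i,1},\ldots,x_{i,s})$,
$i\in[h]$, whose entries are independent uniform elements of $V$. Each
$a\in[s]^h$ determines a \emph{transversal}
$x_a=(x_{1,a_1},\ldots,x_{h,a_h})$. For $w:V^h\rightarrow[0,1]$ put
\[
B_s(w)=\E\prod_{a\in[s]^h}w(x_a).
\]
We write $H$ for Shannon entropy, with natural logarithms.

\begin{theorem}
\label{th4}Let $w:V^h\rightarrow[0,1]$ have support $M$, where
$|M|=\alpha n^h>0$, and let $J$ be the random set $\{a\in[s]^h:x_a\in M\}$. Then
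\[
\ln B_s(w)\geq-\frac{H(J)}{\alpha}+\frac{s^h}{|M|}\sum_{z\in M}\ln w(z).
\]
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Theorem \ref{th4} is a weighted entropy version of the key lemma of
Mubayi \cite{Mub26}, and its proof follows his. His lemma treats indicator
functions, with the logarithm of the number of values of $J$ in place of $H(J)$.
Here we need the entropy, because it charges little for rare exceptions. The
main task is to find, in an $F$-free graph, a set $M$ of constant density for
which $H(J)$ is small.

\item[-] The proofs use three other known ideas: regularization by entropy
increments, as in Tao \cite{Tao06}; regularization by random vertices, as in
Ishigami \cite{Ish06}; and the application of Ramsey's theorem to sparse, dense
and intermediate cells, as in R\"{o}dl \cite{Rod86}.

\item[-] Theorem \ref{th2} is sharp. Indeed, a property of level $r-1$ omits
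some graph $F$, and so all its members are $F$-free. The case $\ell=r$ of
Theorem \ref{th3} was proved in \cite{CFS11} for $r=3$ and in \cite{Mub26} for
all $r$.

\item[-] We do not determine the best $\delta$ in Theorem \ref{th1}, nor
whether it can be chosen independently of $F$. In general it cannot exceed $1$.
To see this, take $F$ as in the previous remark, and note that for large $h$
the vertex set of a $K_h(s,\ldots,s)$ is $\eta$-homogeneous.

\item[-] Taking $F$ complete and $h\geq k$ in Theorem \ref{th1}, we see that
the Ramsey number of a fixed graph of order $k$ versus $K_h(s,\ldots,s)$ is at
most $\exp\big(O(s^{r-1-\delta})\big)$. The diagonal Ramsey number of
$K_h(s,\ldots,s)$ is $\exp\big(\Theta(s^{r-1})\big)$, by \cite{Mub26}.
\end{itemize}

\subsubsection*{Proofs}

We begin with notation and some elementary facts.

For a graph $G$ with vertex set $V$, define $\chi:V^r\rightarrow\{0,1\}$ to be
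$1$ exactly on the tuples whose entries are distinct and form an edge. For
$\sigma\in\{0,1\}$, a tuple in $V^h$ is a \emph{$\sigma$-clique} if its entries
are distinct and $\chi=\sigma$ on all its $r$-subtuples.

Let $v_1,v_2,\ldots$ be independent uniform vertices of $G$. For a finite set
$I$ of indices, $v_I$ is the tuple $(v_i)_{i\in I}$ in increasing order of the
indices. The letters $e,f$ denote $r$-sets of indices, and $\chi_e=\chi(v_e)$.

Suppose that $s\leq2n$ is even. Call a list of length $s$ \emph{poor} if it has
at most $s/2$ distinct entries. For $h$ random lists we have
\begin{equation}
\Pr(\text{some list is poor})\leq h\binom{n}{s/2}\left(\frac{s}{2n}\right)^s
\leq h\left(\frac{2s}{n}\right)^{s/2}.\label{poor}
\end{equation}

Next, let $1\leq j\leq r\leq u$. In a set of size $u$, a given $r$-set shares
$j$ or more vertices with at most $\binom{r}{j}\binom{u-j}{r-j}$ of the
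$r$-sets. Hence a maximal $(j-1)$-packing $\cF$ in this set satisfies
\begin{equation}
|\cF|\geq\binom{u}{r}\bigg/\left(\binom{r}{j}\binom{u-j}{r-j}\right)
=\binom{u}{j}\binom{r}{j}^{-2}.\label{pack}
\end{equation}

For probability distributions $\nu,\pi$ on a finite set, put
\[
d(\nu,\pi)=\sum_z\left(\sqrt{\nu(z)}-\sqrt{\pi(z)}\right)^2.
\]
Since $(\sqrt{a}-\sqrt{b})^2\geq a/2-b$, every $z$ satisfies
\begin{equation}
\nu(z)\leq2\pi(z)+2d(\nu,\pi)\qquad\text{and}\qquad
\pi(z)\leq2\nu(z)+2d(\nu,\pi).\label{hel}
\end{equation}

\begin{claim}
\label{cl1}Let $\xi_1,\ldots,\xi_m$ be $\{0,1\}$-valued random variables, and
let $T_1,\ldots,T_m$ be functions of a random variable $T$ with finite range.
Suppose that for every $i$,
\[
H(\xi_i\mid T,\xi_1,\ldots,\xi_{i-1})\geq H(\xi_i\mid T_i)-\gamma.
\]
Let $\nu$ be the conditional law of $(\xi_1,\ldots,\xi_m)$ given $T$, and let
$\pi$ be the product of the conditional laws of $\xi_i$ given $T_i$. Then
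$\E\,d(\nu,\pi)\leq m\gamma$.
\end{claim}

\emph{Proof} Almost surely $\pi(z)>0$ whenever $\nu(z)>0$. Summing over the $z$
with $\nu(z)>0$ and using $\ln y\geq2(1-y^{-1/2})$, we get
\[
\sum_z\nu(z)\ln\frac{\nu(z)}{\pi(z)}\geq2-2\sum_z\sqrt{\nu(z)\pi(z)}=d(\nu,\pi).
\]
The expectation of the left side is
$\sum_iH(\xi_i\mid T_i)-H(\xi_1,\ldots,\xi_m\mid T)$. By the chain rule this is
at most $m\gamma$.\hfill$\square$\medskip

In both main proofs we shall attach to each $e$ a random number $p_e\in[0,1]$,
the conditional probability that $\chi_e=1$ given certain information. For a
chosen $\beta<1/2$, we call $e$ \emph{sparse} if $p_e\leq\beta$, \emph{dense} if
$p_e\geq1-\beta$, and \emph{mixed} otherwise. A larger set of indices is sparse,
dense or mixed if all its $r$-subsets are.

\begin{claim}
\label{cl2}For all $h,k\geq r$ there is $\alpha_0=\alpha_0(h,k)>0$ with the
following property. Let $p_e=p(y,v_e)$, where $p$ is a fixed function and $y$ is
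a random variable independent of $v_1,v_2,\ldots$. If
$\Pr([k]\text{ is mixed})\leq2\alpha_0$, then
\[
\Pr([h]\text{ is sparse})\geq\alpha_0\qquad\text{or}\qquad
\Pr([h]\text{ is dense})\geq\alpha_0.
\]
\end{claim}

\emph{Proof} By Ramsey's theorem there is $N=N(h,k)$ such that $[N]$ always
contains a sparse $h$-set, a dense $h$-set or a mixed $k$-set. The probability
that a given set is sparse, dense or mixed depends only on its size. So the
three probabilities in the claim add up to at least $2^{-N}$, and we can take
$\alpha_0=2^{-N-2}$.\hfill$\square$\bigskip

\begin{proof}[Proof of Theorem \ref{th4}]
We first recall the standard fact that any functions
$w_a:V^h\rightarrow[0,1]$, $a\in[s]^h$, satisfy
\begin{equation}
\E\prod_aw_a(x_a)\leq\prod_aB_s(w_a)^{1/s^h}.\label{hol}
\end{equation}
Condition on all lists but the $i$th, and for $b\in[s]$ let $g_b$ be the
conditional expectation of $\prod_{a:a_i=b}w_a(x_a)$. The entries of the $i$th
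list are independent, so H\"{o}lder's inequality gives
\[
\E\prod_aw_a(x_a)=\E\prod_{b=1}^sg_b\leq\prod_{b=1}^s\left(\E\,g_b^s\right)^{1/s}.
\]
Here $\E\,g_b^s=\E\prod_aw_{a'}(x_a)$, where $a'$ is $a$ with its $i$th
coordinate replaced by $b$. Applying this step for $i=1,\ldots,h$ in turn yields
(\ref{hol}).

Now let $A$ be a value of $J$ of positive probability. Apply Jensen's
inequality, and then (\ref{hol}) with $w_a=w$ for $a\in A$ and $w_a=1$ otherwise.
We obtain
\[
\Pr(J=A)\exp\E\Big[\sum_{a\in A}\ln w(x_a)\,\Big|\,J=A\Big]
\leq\E\prod_{a\in A}w(x_a)\leq B_s(w)^{|A|/s^h}.
\]
Take logarithms and average over $A$ with weights $\Pr(J=A)$. Every $x_a$ is
uniform in $V^h$, and so
\[
-H(J)+\frac{\alpha s^h}{|M|}\sum_{z\in M}\ln w(z)\leq\alpha\ln B_s(w),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{The levels.} In an $(r-1,\beta,k)$-model all edges are independent, so
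every graph on $[k]$ has positive probability. Hence a property of level $r$
contains all graphs.

For $\ell\in[r]$ and an $\ell$-uniform graph $L$, consider the graph on the same
vertices whose edges are the $r$-sets containing an odd number of edges of $L$.
These graphs form a hereditary property $\cP_\ell$. A uniformly random $L$ shows
that $\cP_\ell$ is $j$-rich for all $j<\ell$, since the members of a $j$-packing
have no $\ell$-subsets in common. On the other hand, $\cP_\ell$ has at most
$2^{k^\ell}$ graphs on $[k]$. If $\ell<r$, then by (\ref{pack}) an
$(\ell,\beta,k)$-model takes $2^{\Omega(k^{\ell+1})}$ values. Thus $\cP_\ell$
has level $\ell$.\medskip

\emph{The upper bound.} This is trivial for $\ell=1$, so let $\ell\geq2$. Then
$\cP$ is $(\ell-1)$-rich, with some constant $\beta$. Let $G$ be an
$(\ell-1,\beta,n)$-model. Fix a set $S$ of $u\geq r$ vertices and a maximal
$(\ell-1)$-packing $\cF$ in $S$.

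By Chernoff's inequality, the image of $\cF$ under a fixed permutation of $S$
contains at most $\beta|\cF|/2$ edges with probability at most
$\exp(-\beta|\cF|/8)$. If $S$ has edge density at most $\beta/4$, then by
Markov's inequality this happens for at least half of the permutations. The same
argument applies to the complement. In view of (\ref{pack}),
\[
\Pr(S\text{ is }\beta/4\text{-homogeneous})\leq4\exp(-\beta|\cF|/8)
\leq4\exp(-c'u^\ell),
\]
where $c'=c'(r,\beta)>0$. For a large constant $C$, the sum of
$4n^u\exp(-c'u^\ell)$ over all $u\geq C(\ln n)^{1/(\ell-1)}$ is less than $1$.
Hence $f_{\cP}(n,\eta)\leq C(\ln n)^{1/(\ell-1)}$ whenever
$\eta\leq\beta/4$.\medskip

\emph{The lower bound.} Fix any $\eta\in(0,1)$ and set
\[
h=\left\lceil r^2/\eta\right\rceil,\qquad\theta=\frac{\eta}{6(2h)^h},\qquad
\beta=\frac{\theta}{5h^r}.
\]

\begin{claim}
\label{cl3}There are an integer $Q$ and $\alpha_0>0$, depending only on $\cP$
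and $\eta$, such that every sufficiently large $G\in\cP$ has a map
$\varphi:V^\ell\rightarrow[Q]$, a set $M\subset V^h$ and $\sigma\in\{0,1\}$
satisfying:

(i) $|M|\geq\alpha_0n^h$;

(ii) whether a tuple belongs to $M$ is determined by the values of $\varphi$ on
its $\ell$-subtuples;

(iii) all but at most $\theta|M|$ members of $M$ are $\sigma$-cliques.
\end{claim}

\emph{Proof} If $\ell=r$, take $\varphi=\chi+1$ and $p_e=\chi_e$. No set is
mixed, so Claim \ref{cl2} gives a $\sigma$ for which the tuples with
$\chi=\sigma$ on all $r$-subtuples form a set $M$ satisfying (i) and (ii). At
most $h^2n^{h-1}$ tuples have a repeated entry, and (iii) follows.

Let now $\ell<r$. Since $\cP$ is not $\ell$-rich, there is $k\geq r$ for which
it has no $(\ell,\beta,k)$-model. Put $m=\binom{k}{r}$ and
$\alpha_0=\alpha_0(h,k)$. Given a distribution $\nu$ on the graphs on $[k]$ and
numbers $p_e\in[0,1]$, $e\subset[k]$, define
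\[
D(\nu,p)=\nu(\text{the graph is not in }\cP)+\sum_{\cF}d(\nu_{\cF},\pi_{\cF}).
\]
The sum is over the $\ell$-packings in $[k]$. Here $\nu_{\cF}$ is the joint law
under $\nu$ of the edge indicators of $\cF$, and $\pi_{\cF}$ is the law of
independent indicators with means $p_e$, $e\in\cF$. If all $p_e$ lie in
$[\beta,1-\beta]$, then $D(\nu,p)>0$, as otherwise $\nu$ would be a model. By
continuity and compactness there is $\kappa>0$ such that
\begin{equation}
D(\nu,p)\geq\kappa\quad\text{whenever all }p_e\in[\beta,1-\beta].\label{kap}
\end{equation}
Set
\[
\gamma=\alpha_0\min\left\{\beta,\frac{\kappa}{m2^m}\right\},\qquad
N=\max\{h,k\},\qquad q_0=1,\qquad q_{j+1}=(2q_j)^{2^N}.
\]

For a map $\varphi$ on $V^\ell$, let $\varphi_e$ be the sequence of the values
$\varphi(v_I)$ over the $\ell$-sets $I\subset e$. Let $H_j$ be the minimum of
$H(\chi_e\mid\varphi_e)$ over all $\varphi:V^\ell\rightarrow[q_j]$. It does not
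depend on $e$, and $1>H_0\geq H_1\geq\cdots\geq0$. Hence
$H_j-H_{j+1}\leq\gamma$ for some $j\leq1/\gamma$. Fix such a $j$ and a map
$\varphi$ attaining $H_j$, and put $Q=q_{\lfloor1/\gamma\rfloor}$. Let $T$ be
the sequence of the values $\varphi(v_I)$ over all $\ell$-sets $I\subset[N]$.

We assert that for every $e\subset[N]$,
\begin{equation}
H\big(\chi_e\,\big|\,T,(\chi_f)_{f\subset[N],\,|f\cap e|\leq\ell}\big)
\geq H_{j+1}\geq H(\chi_e\mid\varphi_e)-\gamma.\label{reg}
\end{equation}
Indeed, condition also on the vertices $v_i$, $i\in[N]\setminus e$. This does
not increase the entropy and leaves $v_e$ uniform. Once these vertices are
fixed, each $\varphi(v_I)$ and each $\chi_f$ in the condition is a function of
$v_{I'}$ for some $\ell$-set $I'\subset e$. Let $\psi$ be the map on $V^\ell$
that records the values of all these functions. It takes at most $q_{j+1}$
values, and $\psi_e$ determines the whole condition. This proves (\ref{reg}).

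Put $p_e=\Pr(\chi_e=1\mid\varphi_e)$. Let $\nu$ be the conditional law, given
$T$, of the graph on $[k]$ with edge indicators $\chi_e$. This graph belongs to
$\cP$ whenever $v_1,\ldots,v_k$ are distinct. By (\ref{reg}), Claim \ref{cl1}
applies to every $\ell$-packing. So, for large $n$,
\[
\E\,D(\nu,p)\leq k^2/n+m2^m\gamma\leq2\kappa\alpha_0.
\]
Now (\ref{kap}) gives $\Pr([k]\text{ is mixed})\leq2\alpha_0$, and we can use
Claim \ref{cl2}. If $[h]$ is sparse with probability at least $\alpha_0$, let
$\sigma=0$ and let $M$ be the set of values of $v_{[h]}$ for which $[h]$ is
sparse. Otherwise let $\sigma=1$ and define $M$ with ``dense'' in place of
``sparse''. Then (i) and (ii) hold.

To check (iii), write $|M|=\alpha n^h$ and fix $e\subset[h]$. The event
$v_{[h]}\in M$ is determined by $T$, and on this event
$\Pr(\chi_e\neq\sigma\mid\varphi_e)\leq\beta$. From (\ref{hel}) and Claim
\ref{cl1}, applied to the single variable $\chi_e$, we get
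\[
\Pr(v_{[h]}\in M,\ \chi_e\neq\sigma)\leq2\beta\alpha+2\gamma\leq4\beta\alpha.
\]
For large $n$, the probability that $v_{[h]}$ has a repeated entry is at most
$h^2/n\leq\beta\alpha$. So at most a proportion $5h^r\beta=\theta$ of the
members of $M$ are not $\sigma$-cliques.\hfill$\square$\medskip

Put $A=1+2^h(\ln Q)/\alpha_0$, and let $c>0$ be small in terms of $A$. Let $s$
be the largest multiple of $2h$ not exceeding $cn$ if $\ell=1$, and not
exceeding $c(\ln n)^{1/(\ell-1)}$ if $\ell\geq2$. For large $n$, (\ref{poor})
shows that some list is poor with probability at most $\exp(-3As^\ell)$.

Let $w$ equal $1$ on the $\sigma$-cliques in $M$, equal
$\exp(-As^{\ell-h}/\theta)$ on the rest of $M$, and vanish outside $M$. By (ii),
the set $J$ of Theorem \ref{th4} is determined by $\binom{h}{\ell}s^\ell$ values
of $\varphi$. Hence $H(J)\leq\alpha_0As^\ell$. Theorem \ref{th4}, together with
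(i) and (iii), now gives
\[
B_s(w)\geq\exp(-2As^\ell)>2\exp(-3As^\ell).
\]
The outcomes with a poor list contribute at most $\exp(-3As^\ell)$ to $B_s(w)$.
So do the outcomes in which more than $3\theta s^h$ transversals are not
$\sigma$-cliques, by the choice of $w$. Therefore some outcome is of neither
kind.

In this outcome we can select $s/(2h)$ entries from each list in turn, so that
all $s/2$ selected vertices are distinct. We get disjoint sets $V_1,\ldots,V_h$
such that at most a proportion $3\theta(2h)^h=\eta/2$ of the tuples in
$V_1\times\cdots\times V_h$ are not $\sigma$-cliques. Consequently
$\chi\neq\sigma$ on at most a proportion $\eta/2$ of the $r$-sets that meet $r$
different parts. The other $r$-subsets of $V_1\cup\cdots\cup V_h$ form a
proportion at most $\binom{r}{2}/h\leq\eta/2$. Thus this union is an
$\eta$-homogeneous set of size $s/2$, and the theorem follows.
\end{proof}

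\begin{proof}[Proof of Theorem \ref{th2}]
The $F$-free graphs form a hereditary property that omits $F$, so its level is
at most $r-1$. The lower bound in Theorem \ref{th3} was proved for every
$\eta\in(0,1)$, and it gives the assertion for large $n$. Decreasing $c$ covers
the remaining $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
This time $\beta$ must tend to zero as a power of $s$, so we need a
regularization whose cost is polynomial in $1/\beta$. Put
\[
m=\binom{k}{r},\qquad\alpha_0=\alpha_0(h,k),\qquad\beta=s^{-1/(m+1)},\qquad
K=\left\lceil2m\beta^{-m}/\alpha_0\right\rceil.
\]
Implicit constants below depend only on $r,k,h$. Note that
$\beta^{-m}=\beta s$, so $K=O(\beta s)$.

Let $y_1,y_2,\ldots$ be further independent uniform vertices of $G$. For
$j\geq0$, let $T_e^j$ record the vertices $y_1,\ldots,y_j$, together with the
value of $\chi$ on every choice of $r$ terms of the sequence
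$(v_e,y_1,\ldots,y_j)$ that includes at least one term $y_i$. The numbers
$H_j=H(\chi_e\mid T_e^j)$ do not depend on $e$, and
$1>H_0\geq H_1\geq\cdots\geq0$. So we can fix $j\leq kK$ with
\[
H_j-H_{j+k}\leq1/K.
\]
Put $y=(y_1,\ldots,y_j)$ and $p_e=\Pr(\chi_e=1\mid T_e^j)$, and let
$T=(T_f^j)_{f\subset[k]}$.

We first show that $[k]$ is rarely mixed. Given $e\subset[k]$, regard the
vertices $v_i$, $i\in[k]\setminus e$, as $y_{j+1},\ldots,y_{j+k-r}$. The
resulting variable $T_e^{j+k-r}$ determines $T$, and it also determines $\chi_f$
for every $f\subset[k]$ other than $e$. Hence
\[
H\big(\chi_e\,\big|\,T,(\chi_f)_{f\subset[k],\,f\neq e}\big)\geq H_{j+k-r}
\geq H(\chi_e\mid T_e^j)-1/K.
\]
Let $\nu$ be the conditional law, given $T$, of the graph on $[k]$ with edge
indicators $\chi_e$. Let $\pi$ be the law of the graph on $[k]$ whose edges
appear independently with probabilities $p_e$. Claim \ref{cl1} gives
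$\E\,d(\nu,\pi)\leq m/K$.

Identify the vertex set of $F$ with $[k]$. As $G$ is $F$-free, the indicators
$\chi_e$ can describe $F$ only when two of $v_1,\ldots,v_k$ coincide. Thus
$\E\,\nu(F)\leq\binom{k}{2}/n$. On the other hand, $\pi(F)\geq\beta^m$ whenever
$[k]$ is mixed. By (\ref{hel}), for large $n$,
\[
\Pr([k]\text{ is mixed})\leq\beta^{-m}\,\E\,\pi(F)
\leq\beta^{-m}\left(\frac{k^2}{n}+\frac{2m}{K}\right)\leq2\alpha_0.
\]

By Claim \ref{cl2}, we can fix a value of $y$ such that $[h]$ is sparse with
conditional probability at least $\alpha_0$, or dense with conditional
probability at least $\alpha_0$. In the first case put $\sigma=0$, and call an
$r$-tuple of vertices \emph{marked} if $e$ is sparse when $v_e$ equals this
tuple. Otherwise put $\sigma=1$ and use ``dense'' in place of ``sparse''. Call a
marked tuple \emph{exceptional} if $\chi\neq\sigma$ on it. Since $y$ is part of
$T_e^j$, the definition of $p_e$ shows that there are at most $\beta n^r$
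exceptional tuples.

Let $M$ consist of the tuples in $V^h$ whose entries are distinct and whose
$r$-subtuples are all marked and not exceptional. Every member of $M$ is a
$\sigma$-clique, and for large $n$,
\[
|M|/n^h\geq\alpha_0-h^r\beta-h^2/n\geq\alpha_0/2.
\]

Take $h$ random lists of length $2s$. The set $J$ of Theorem \ref{th4} is
determined by the following $\{0,1\}$-valued variables:

\begin{itemize}
\item[-] the values of $\chi$ on the $r$-tuples formed from list entries and
terms of $y$, with at least one term of $y$. These determine which tuples of
list entries are marked. Their number is at most
$j(2hs+j)^{r-1}=O(\beta s^r)$;

\item[-] for each $r$ entries from different lists, the indicator that they form
an exceptional tuple. There are $O(s^r)$ of these, each of mean at most $\beta$;

\item[-] for each two entries from different lists, the indicator that they are
equal. There are $O(s^2)$ of these, each of mean $1/n\leq\beta$.
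\end{itemize}

A $\{0,1\}$-valued variable of mean at most $\beta\leq1/2$ has entropy at most
$2\beta\ln(1/\beta)$. Since entropy is subadditive and $\delta<1/(m+1)$, we find
that
\[
H(J)=O\big(s^r\beta\ln(1/\beta)\big)=O\big(s^{r-1/(m+1)}\ln s\big)
=o(s^{r-\delta})=o(s\ln n).
\]
Theorem \ref{th4}, applied to the indicator of $M$, shows that all transversals
lie in $M$ with probability $B\geq n^{-o(s)}$.

By (\ref{poor}), some list is poor with probability at most
$h(4s/n)^s\leq B/2$. We can therefore fix the first $h-1$ lists, none of them
poor, so that all transversals lie in $M$ with conditional probability at least
$B/2$. This conditional probability equals $(|W|/n)^{2s}$, where $W$ is the set
of vertices that extend every transversal of the $h-1$ fixed lists to a member
of $M$. Hence
\[
|W|\geq(B/2)^{1/(2s)}\,n=n^{1-o(1)}>n^{1-\varepsilon}.
\]
For $i<h$, let $V_i$ consist of $s$ distinct entries of the $i$th list. Every
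tuple in $V_1\times\cdots\times V_{h-1}\times W$ is a $\sigma$-clique. So these
$h$ sets are disjoint, and they are the parts of a $K_h(s,\ldots,s,|W|)$. It lies
in $G$ if $\sigma=1$, and in the complement of $G$ if $\sigma=0$.
\end{proof}

\end{document}
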